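\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=135mm,textheight=205mm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{example*}{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
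\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\title{On Eisenbud Operators and $K$-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Shen's strengthening of Vorst's conjecture, which says that $K_2$-regular affine local complete intersections are regular. The obstruction to $K$-regularity is the trace of a nilpotent endomorphism of an explicit complex, composed with a power of an Eisenbud operator. The proof needs no Hodge theory, cyclic homology or resolution of singularities, and it applies to Noetherian rings in any characteristic, equal or mixed.
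\end{abstract}

\subjclass[2020]{19D35, 13D02, 14B05}
\keywords{$K$-regularity, Vorst's conjecture, complete intersection, Eisenbud operator, local cohomology}

\maketitle
\tableofcontents

All rings are commutative and Noetherian, and all schemes are separated and Noetherian. A local ring is a \textit{complete intersection} if its completion is the quotient of a regular local ring by a regular sequence. A scheme is a \textit{local complete intersection} if its local rings are complete intersections. Complexes are graded cohomologically.

\section{Introduction}

By Quillen's homotopy invariance theorem, the $K$-groups of a regular scheme do not change when it is multiplied by an affine space. One calls an arbitrary scheme $X$ \textit{$K_m$-regular} if it shares this property in degree $m$, that is, if
\[K_m(X)\xrightarrow{\ \sim\ } K_m(X\times \bA^r)\quad\text{for every } r\ge 0.\]
Shen \cite[Theorem B and Theorem 5.1]{Shen} discovered that for affine local complete intersections of finite type over a field of characteristic zero, the case $m=2$ already forces regularity, whatever the dimension. The purpose of this paper is to give a simpler proof of that theorem, including its refinement in even codimension. No base field is needed. We write $\codim X_{\sing}$ for the least dimension of a non-regular local ring of $X$.

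\begin{introtheorem}\label{thm:A}
Let $X$ be a singular affine Noetherian scheme which is a local complete intersection. Then $X$ is not $K_2$-regular. If $\codim X_{\sing}$ is even, then $X$ is not $K_1$-regular.
\end{introtheorem}

\begin{example*}
For a prime number $\ell$, the ring $\bZ[x,y]/(xy-\ell^2)$ is singular only at the ideal $(\ell,x,y)$, of height two. It is therefore not $K_1$-regular. On the other hand, the node $\mathbb Q[x,y]/(xy)$ is $K_1$-regular \cite[Theorem A]{Vorst-K1}, so the parity condition cannot be dropped.
\end{example*}

The problem originates with Vorst \cite{Vorst}, whose conjecture predicts that a $K_{d+1}$-regular $d$-dimensional algebra, essentially of finite type over a field, is regular. It was proved in characteristic zero by Corti\~nas, Haesemeyer and Weibel \cite{CHW}. For algebras of finite type over a perfect field of positive characteristic it was proved by Kerz, Strunk and Tamme \cite{KST}, following Geisser and Hesselholt \cite{GH}. Haesemeyer and Weibel \cite{HW} roughly halved the bound for local complete intersections in characteristic zero, and Shen then lowered it to $2$. Analogous criteria have since been found for toric varieties \cite{HHW} and for finite quotient singularities \cite{SS}. To our knowledge, Theorem \ref{thm:A} is new in positive and mixed characteristic. It answers \cite[Question D]{KST} for local complete intersections.

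The only earlier proof we know of is the one in \cite{Shen}. It starts from the description of Bass' $NK$-groups by Hochschild homology and cdh cohomology \cite{CHWW}, which depends on resolution of singularities. It then applies a vanishing theorem and a codimension bound of Musta\c{t}\u{a} and Popa \cite{MP}, both proved with mixed Hodge modules, together with results on the torsion and cotorsion of K\"ahler differentials. We use none of these. From $K$-theory we take only the foundational results of Quillen, Vorst and Thomason--Trobaugh stated in Section \ref{sec:K}, which also underlie the cdh approach. We do not revisit the other results of \cite{Shen}, which concern Du Bois complexes and minimal exponents.

\medskip

Theorem \ref{thm:A} follows formally from a statement about $K$-theory with supports, in which the singularity need not be isolated.

\begin{introtheorem}\label{thm:B}
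Let $(S,\fn)$ be a singular complete intersection local ring of even dimension. Then $NK_1(S\on\fn)\ne 0$.
\end{introtheorem}

Here is the argument. Let $\dim S=2p$, and let $P$ be a perfect complex with cohomology of finite length. Endomorphisms of $P$ of degree $2p$ have a trace in $H^{2p}_{\fn}(S)$. An equation of $S$ gives an endomorphism $\chi$ of $P$ of degree two, its \textit{Eisenbud operator}. To an endomorphism $\varphi$ of degree zero we can thus attach
\[\Tr(\chi^p\varphi)\in H^{2p}_{\fn}(S).\]
This invariant is additive (Section \ref{sec:trace}), so it vanishes on nilpotent endomorphisms if $NK_1(S\on \fn)=0$. But when the equation has no linear term, one can write down a complex and a nilpotent endomorphism on which it does not vanish (Section \ref{sec:nonvanishing}). Odd dimension is reduced to even dimension by adjoining a variable, and this is the only place where $K_2$-regularity is needed (Section \ref{sec:regularity}).

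\medskip

Several of the ingredients are classical. The link between $NK_1$ and nilpotent endomorphisms is due to Bass \cite[Chapter XII]{Bass}, and the use of traces and characteristic polynomials to detect classes of endomorphisms is familiar from Almkvist \cite{Almkvist}. The operator $\chi$ comes from \cite{Eisenbud}, and our complex is a truncation of the construction of Tate \cite{Tate} and Shamash \cite{Shamash}. Traces on filtered perfect complexes are treated by Illusie \cite[Chapter V]{Illusie}. The invariant $\Tr(\chi^p\varphi)$ was suggested by Auslander duality and the Kapustin--Li trace for matrix factorizations; see \cite{Murfet}, and \cite{DM} for a construction of that trace through local cohomology. Localizing at a minimal bad prime is a standard step, used for instance in \cite{HW}.

\section{Preliminaries}

\subsection{\texorpdfstring{Background in $K$-theory with supports}{Background in K-theory with supports}}\label{sec:K}
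For a closed subset $Z\subset X$, let $K_i(X\on Z)$ denote the $K$-groups of perfect complexes on $X$ that are acyclic outside $Z$. For a ring $R$ and an ideal $I$, we abbreviate $K_i(\Spec R\on V(I))$ to $K_i(R\on I)$. The group $K_0(R\on I)$ is generated by the bounded complexes of finitely generated projective modules that are acyclic outside $V(I)$, with relations given by quasi-isomorphisms and short exact sequences. We set
\[NK_i(X\on Z)=\coker\big(K_i(X\on Z)\to K_i(X\times\bA^1\on Z\times \bA^1)\big),\]
and omit $Z$ when $Z=X$. We only need $i\ge 0$.

\begin{theorem}[Quillen, Vorst]\label{thm:QV}\leavevmode
\begin{enumerate}
\item \textup{(\cite[\S7]{Quillen})} If $X$ is regular, then $NK_i(X)=0$ for all $i$.
\item \textup{(\cite[1.9 and 2.1]{Vorst})} If a ring is $K_m$-regular, then it is $K_{m-1}$-regular, and all its localizations are $K_m$-regular.
\end{enumerate}
\end{theorem}

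\begin{theorem}[Thomason--Trobaugh {\cite[7.4, 7.1, 7.3]{TT}}]\label{thm:TT}
Let $Z\subset X$ be a closed subscheme.
\begin{enumerate}
\item \textup{(Localization)} If $Y\subset X$ is closed with complement $U$, there is a long exact sequence
\begin{multline*}
\cdots\to K_{i+1}(U\on U\cap Z)\to K_i(X\on Y\cap Z)\\
\to K_i(X\on Z)\to K_i(U\on U\cap Z)\to\cdots
\end{multline*}
\item \textup{(Excision)} If $X'\to X$ is flat and $Z'=Z\times_XX'\to Z$ is an isomorphism, then $K_i(X\on Z)\simeq K_i(X'\on Z')$.
\item \textup{(Projective line)} For $\pi\colon\bP^1_X\to X$, the map $(a,b)\mapsto \pi^*a+(\pi^*b)(-1)$ is an isomorphism $K_0(X\on Z)^{\oplus 2}\to K_0(\bP^1_X\on \bP^1_Z)$.
\end{enumerate}
\end{theorem}

The zero section makes $NK_i(X\on Z)$ a natural direct summand of $K_i(X\times\bA^1\on Z\times\bA^1)$, so (1) and (2) hold for the groups $NK_i$ as well. We need one half of Bass' description of $NK_1$, in a version with supports.

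\begin{lemma}\label{lem:Bass}
Let $(S,\fn,k)$ be a local ring with $NK_1(S\on\fn)=0$. Let $G$ be a perfect complex over $S[t]$ supported at $(\fn,t)$. Then the class of $G$ in $K_0(S[t]\on(\fn,t))$ depends only on the underlying complex of $S$-modules.
\end{lemma}

\begin{proof}
Localization along the section $t=0$ of $\pi\colon \bP^1_S\to\Spec S$, combined with excision, gives an exact sequence
\begin{multline*}
K_1(\bP^1_S\on\bP^1_k)\to K_1(S[t^{-1}]\on \fn S[t^{-1}])\\
\to K_0(S[t]\on(\fn,t))\to K_0(\bP^1_S\on\bP^1_k).
\end{multline*}
By hypothesis, every element of the second group is pulled back from $K_1(S\on\fn)$. So the first map is surjective, and the last map, which is extension by zero, is injective.

Write the image of $[G]$ as $\pi^*a+(\pi^*b)(-1)$. Since $\mathbf R\pi_*\cO(-1)=0$ and $\mathbf R\pi_*\cO(-2)\simeq S[-1]$, we have $a=[\mathbf R\pi_*G]$ and $b=-[\mathbf R\pi_*(G(-1))]$. As $G$ is supported in $\Spec S[t]$, both direct images are $G$ regarded as a complex of $S$-modules.
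\end{proof}

\subsection{Background in Eisenbud operators}
Let $S=Q/(f)$, with $f$ a nonzerodivisor of $Q$, and let $(G,\delta)$ be a complex of free $S$-modules. Lift $G$ to a graded free $Q$-module $\tilde G$, and $\delta$ to an endomorphism $\tilde\delta$ of degree one. Then
\[\tilde\delta^{2}=f\tilde\chi\]
for a unique endomorphism $\tilde\chi$ of degree two. It commutes with $\tilde\delta$ because $f\tilde\chi$ does. Its reduction modulo $f$ is a chain map $\chi\colon G\to G[2]$, the \textit{Eisenbud operator}.

\begin{lemma}[{\cite[\S1]{Eisenbud}}]\label{lem:Eisenbud}
Up to homotopy, $\chi$ is independent of the lifting and commutes with every chain endomorphism of $G$ of even degree.
\end{lemma}

\begin{proof}
Take two liftings $(\tilde G,\tilde\delta)$ and $(\tilde G',\tilde\delta')$, with operators $\chi$ and $\chi'$. Let $\alpha$ be a chain endomorphism of $G$ of even degree, and lift it to $\tilde\alpha\colon\tilde G\to\tilde G'$. Then $\tilde\delta'\tilde\alpha-\tilde\alpha\tilde\delta=f\tilde h$ for some $\tilde h$, and
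\[f(\tilde\chi'\tilde\alpha-\tilde\alpha\tilde\chi)=(\tilde\delta')^{2}\tilde\alpha-\tilde\alpha\tilde\delta^{2}=f(\tilde\delta'\tilde h+\tilde h\tilde\delta).\]
Cancelling $f$ and reducing gives $\chi'\alpha-\alpha\chi=\delta h+h\delta$. Take $\alpha=\mathrm{id}$ for the first assertion, and equal liftings for the second.
\end{proof}

\section{Traces with values in local cohomology}\label{sec:trace}

In this section and the next, we work in the following setting:
\begin{quote}
$(*)$\quad $(Q,\fq)$ is a local ring, $f\in\fq^2$ is a nonzerodivisor, and $S=Q/(f)$ is Cohen--Macaulay of even dimension $d=2p$, with maximal ideal $\fn$.
\end{quote}
Unadorned tensor products and Hom complexes are taken over $S$.

Put $E=H^d_\fn(S)$. Let $\check C=(S\to\bigoplus_i S_{z_i}\to\cdots\to S_{z_1\cdots z_d})$ be the \v{C}ech complex on a system of parameters. Its terms are flat, and since $S$ is Cohen--Macaulay, its only cohomology is $E\neq 0$, in degree $d$. If a complex $C$ has cohomology of finite length, then inverting any $z_i$ makes it acyclic, so $C\otimes\check C\to C$ is a quasi-isomorphism. This gives isomorphisms, natural in $C$,
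\begin{equation}\label{eq:shift}
H^i(C)\simeq H^{i-d}(C\Lotimes E).
\end{equation}

Call a complex \textit{admissible} if it is a bounded complex of free $S$-modules with cohomology of finite length. We allow infinite rank, in order to include complexes of projective $S[t]$-modules. An admissible complex has finite Tor dimension and finitely generated cohomology. It is therefore perfect, and so homotopy equivalent to an admissible complex of finite rank.

For admissible $G$ and $G'$, consider the subcomplex
\[\Hom^{\fin}(G,G')=G'\otimes\Hom(G,S)\subset\Hom(G,G')\]
of maps with finitely generated image. The inclusion is a quasi-isomorphism, and both sides have cohomology of finite length. Indeed, this is clear in finite rank, and both sides preserve homotopy equivalences in each variable. Evaluation defines a chain map $\str\colon\End^{\fin}(G)\to S$, the supertrace, given in degree zero by $\str(\beta)=\sum_i(-1)^i\tr(\beta|_{G^i})$.

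\begin{definition}
For an admissible complex $G$, the \textit{trace} $\Tr_G$ is the composite
\[H^d(\End G)\simeq H^d(\End^{\fin}G)\overset{\eqref{eq:shift}}{\simeq}H^0(\End^{\fin}(G)\Lotimes E)\xrightarrow{\ \str\otimes 1\ }E.\]
\end{definition}

\begin{lemma}\label{lem:additive}
Let $0\to G'\to G\to G''\to 0$ be an exact sequence of admissible complexes. Let $\alpha$ be a chain endomorphism of $G$ of degree $d$ that preserves $G'$, and let $\alpha'$, $\alpha''$ be the induced endomorphisms of $G'$, $G''$. Then
\[\Tr_G(\alpha)=\Tr_{G'}(\alpha')+\Tr_{G''}(\alpha'').\]
\end{lemma}

\begin{proof}
Let $T\subset\End G$ be the subcomplex of maps preserving $G'$, and put $T^{\fin}=T\cap\End^{\fin}G$. Since $G\simeq G'\oplus G''$ as a graded module, there is an exact sequence
\[0\to\Hom(G'',G')\to T\to\End G'\oplus\End G''\to 0,\]
and likewise with the superscript $\fin$ on every term. Hence $T^{\fin}\to T$ is a quasi-isomorphism of complexes with cohomology of finite length, and $\alpha$ defines a class in $H^d(T^{\fin})\simeq H^0(T^{\fin}\Lotimes E)$. By naturality of \eqref{eq:shift}, the three traces are the images of this class under the three chain maps $T^{\fin}\to S$ that send $\beta$ to $\str(\beta)$, $\str(\beta')$ and $\str(\beta'')$. The first is the sum of the other two, because $\beta$ is block triangular.
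\end{proof}

Let $\cN$ be the category of complexes of $S[t]$-modules that are admissible over $S$ and on whose cohomology $t$ acts nilpotently. Each $G\in\cN$ is supported at $(\fn,t)$. It is perfect over $S[t]$, by the exact sequence
\[0\to S[t]\otimes G\xrightarrow{\ t\otimes 1-1\otimes t\ }S[t]\otimes G\to G\to 0.\]
Conversely, since projective $S$-modules are free, $\cN$ contains every bounded complex of finitely generated projective $S[t]$-modules supported at $(\fn,t)$.

\begin{proposition}\label{prop:theta}
There is a homomorphism $\theta\colon K_0(S[t]\on(\fn,t))\to E$ such that
\[\theta([G])=\Tr_G(\chi^p\,t)\quad\text{for all }G\in\cN.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Eisenbud}, the element $\theta(G):=\Tr_G(\chi^pt)$ does not depend on the lifting used to define $\chi$.

Given an exact sequence $0\to G'\to G\to G''\to 0$ in $\cN$, split it as a sequence of graded $S$-modules. The differential of $G$ is then block triangular, and we choose a block triangular lifting. The resulting $\chi$ preserves $G'$ and induces Eisenbud operators on $G'$ and $G''$. So $\theta(G)=\theta(G')+\theta(G'')$ by Lemma \ref{lem:additive}.

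An acyclic $G\in\cN$ is contractible over $S$, so $\theta(G)=0$. Applying this to the cone of a quasi-isomorphism $G\to G'$ in $\cN$, and to the cone of $\mathrm{id}_G$, we get $\theta(G')=-\theta(G[1])=\theta(G)$. Thus $\theta$ respects the relations defining $K_0$. The stated formula holds for every $G\in\cN$, because $G$ receives a quasi-isomorphism from a bounded complex of finitely generated projective $S[t]$-modules.
\end{proof}

\section{\texorpdfstring{Eisenbud operators and nonvanishing of $NK_1$}{Eisenbud operators and nonvanishing of NK1}}\label{sec:nonvanishing}

We now use the hypothesis $f\in\fq^2$.

\begin{proposition}[$\implies$ Theorem \ref{thm:B}]\label{prop:example}
In the setting $(*)$, there are an admissible complex $P$ and a chain map $\varphi\colon P\to P$, some power of which is null-homotopic, such that $\Tr_P(\chi^p\varphi)\neq 0$.
\end{proposition}

\begin{proof}
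\textit{The complex.} Let $y_1,\dots,y_n$ generate $\fq$, and write $f=\sum a_iy_i$ with $a_i\in\fq$. Let $(\Lambda,\partial)$ be the Koszul complex of the $y_i$ over $Q$. Thus $\Lambda$ is the exterior algebra on generators $v_i$ of degree $-1$, and $\partial v_i=y_i$. Left multiplication $\sigma$ by $\sum a_iv_i$ satisfies
\[\sigma^2=0,\qquad \partial\sigma+\sigma\partial=f.\]
Let $u$ be a central variable of degree two, and put
\[\tilde P=\Lambda[u]/(u^{p+2}),\qquad \tilde\delta=\partial+u\sigma.\]
Then $\tilde\delta^{2}=fu$. Hence $P=\tilde P/f\tilde P$ is a bounded complex of free $S$-modules of finite rank, with Eisenbud operator
\[\chi=u.\]
The successive quotients of the subcomplexes $u^jP$ are shifts of the Koszul complex of the $y_i$ over $S$. So $P$ has cohomology of finite length, and is admissible. Since $y_i,a_i\in\fq$, the differential of $P$ has entries in $\fn$, and so does the differential of $\End P$.

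\smallskip
\noindent\textit{The endomorphism.} The monomials in $u$ and the $v_i$ form a basis of $P$. Let $e\in\End P$ be the $S$-linear map, of degree $-d-2$, that sends $u^{p+1}$ to $1$ and all other basis elements to $0$. The module $E$ is nonzero and each of its elements is killed by a power of $\fn$, so we may choose $0\ne s\in E$ with $\fn s=0$. Then $e\otimes s$ is a cocycle in $\End(P)\otimes E$, because the differential has entries in $\fn$. Under the isomorphism \eqref{eq:shift},
\[H^{-2}(\End P)\simeq H^{-d-2}(\End(P)\otimes E),\]
its class corresponds to the class of a chain map $\psi\colon P\to P[-2]$. Set
\[\varphi=u\psi.\]
By Lemma \ref{lem:Eisenbud}, $\varphi^{p+2}$ is homotopic to $u^{p+2}\psi^{p+2}=0$.

\smallskip
\noindent\textit{The trace.} Composition with $u^{p+1}$ is a chain map $\End P\to(\End P)[d+2]$. By naturality of \eqref{eq:shift}, the class of $\chi^p\varphi=u^{p+1}\psi$ therefore corresponds to that of $(u^{p+1}e)\otimes s$. Now $u^{p+1}e$ is the projection onto the single basis element $u^{p+1}$, which has even degree. Its supertrace is $1$, so
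\[\Tr_P(\chi^p\varphi)=s\neq 0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By excision we may assume that $S$ is complete. Write $S=Q_0/(f_1,\dots,f_r)$, where $Q_0$ is regular local, the $f_i$ form a regular sequence, and $r$ is as small as possible. Then $r\ge1$, since $S$ is singular. Moreover $f_r$ lies in the square of the maximal ideal, since otherwise $Q_0/(f_r)$ would be regular and $r$ could be lowered. So $(*)$ holds with $Q=Q_0/(f_1,\dots,f_{r-1})$ and $f=f_r$.

Take $P$ and $\varphi$ as in Proposition \ref{prop:example}. Let $P_\varphi, P_0\in\cN$ denote the complex $P$ with $t$ acting by $\varphi$ and by $0$, respectively. By Proposition \ref{prop:theta},
\[\theta([P_\varphi])=\Tr_P(\chi^p\varphi)\ne 0=\theta([P_0]).\]
Thus $[P_\varphi]\neq[P_0]$, although the underlying complexes of $S$-modules are equal. By Lemma \ref{lem:Bass}, $NK_1(S\on\fn)\neq0$.
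\end{proof}

\section{Application to Vorst's conjecture}\label{sec:regularity}

A non-regular prime of least height is minimal among non-regular primes, and $K_2$-regularity implies $K_1$-regularity. So the next result contains Theorem \ref{thm:A}.

\begin{theorem}[$\implies$ Theorem \ref{thm:A}]\label{thm:regularity}
Let $R$ be a Noetherian ring, and let $\fp$ be minimal among the primes at which $R$ is not regular. Suppose that $R_\fp$ is a complete intersection of dimension $c$.
\begin{enumerate}
\item If $c$ is even, then $R$ is not $K_1$-regular.
\item If $c$ is odd, then $R$ is not $K_2$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:QV}(2), we may replace $R$ by the local ring $A=R_\fp$, with maximal ideal $\fm$. Its punctured spectrum is regular. So if $B$ is one of $A$, $A[x]$ and $A[x,x^{-1}]$, then $\Spec B$ is regular outside $V(\fm B)$. Localization and Theorem \ref{thm:QV}(1) give
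\begin{equation}\label{eq:support}
NK_i(B\on\fm B)\simeq NK_i(B).
\end{equation}

(1) By \eqref{eq:support} and Theorem \ref{thm:B}, $NK_1(A)\simeq NK_1(A\on\fm)\ne0$.

(2) Let $(S,\fn)$ be the localization of $A[x]$ at $(\fm,x)$. Its completion is $\hat A[[x]]$, so it is a singular complete intersection of even dimension $c+1$. Apply the localization sequence on $\Spec A[x]$ with $Y=V(x)$ and $Z=V(\fm A[x])$. Using excision for the middle term and \eqref{eq:support} for the outer terms, we obtain an exact sequence
\[NK_2(A[x,x^{-1}])\to NK_1(S\on\fn)\to NK_1(A[x]).\]
If $A$ were $K_2$-regular, then so would be $A[x]$, by definition. Both outer terms would then vanish by Theorem \ref{thm:QV}(2), contradicting Theorem \ref{thm:B}.
\end{proof}

\begin{remark}\label{rmk:deformation}
The complete intersection hypothesis served only to reach the setting $(*)$. So Theorem \ref{thm:regularity} holds, with the same proof, whenever the completion of $R_\fp$ is Cohen--Macaulay and has an \textit{embedded deformation}. This means that it has the form $Q/(f)$, with $(Q,\fq)$ local and $f\in\fq^2$ a nonzerodivisor.
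\end{remark}

\section{Further questions}

\noindent(1) The criteria of \cite{HHW} and \cite{SS} do not assume an embedded deformation, and so are not explained by Remark \ref{rmk:deformation}.

\begin{question}
For which other singular local rings can $\chi^p$ be replaced by a natural operation whose trace detects a nilpotent endomorphism?
\end{question}

\medskip
\noindent(2) For an isolated complex hypersurface singularity, \cite[Theorem A]{Shen} expresses the largest $m$ for which $K_m$-regularity holds in terms of the minimal exponent.

\begin{question}
Can this integer be described by traces of Eisenbud operators, in a way that remains valid in positive and mixed characteristic?
\end{question}

\end{document}
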